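\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\Rbb{\mathbb{R}}
\def\Tcal{\mathcal{T}}
\def\Ra{\Rightarrow}
\def\eps{\varepsilon}
\def\wtil{\widetilde}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Polytopes whose cellular strings are all coherent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polytope with a generic linear functional is all-coherent if each of its cellular strings corresponds to a face of the monotone path polytope. Edman, Jiradilok, Liu, and McConville determined the zonotopes with this property. We characterize it for arbitrary polytopes. The property turns out to be local: it holds as soon as any three or fewer consecutive faces of a cellular string belong to a coherent string. This gives a criterion that can be read from the oriented face lattice in polynomial time. Unlike for zonotopes, coherence of all monotone paths is not sufficient in any dimension $d\geq 4$, and we find the sharp substitute. We also prove the conjecture of the same authors that the all-coherent zonotopes are recognized by the distances in their graphs of galleries.
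\end{abstract}

\maketitle

\section{Introduction}

We study when the subdivisions induced by a projection of polytopes are themselves the faces of a polytope. The most basic projections are linear functionals. Let $P$ be a $d$-dimensional polytope and let $\pi$ be a linear functional that is \emph{generic}, meaning nonconstant on every edge. Each face of $P$ then has a bottom vertex and a top vertex. A \emph{cellular string} is a sequence of faces of positive dimension leading from the bottom of $P$ to its top, in which the top of each face is the bottom of the next. A string of edges is a \emph{monotone path}.

A cellular string is \emph{coherent} if it consists of the preimages of the lower edges of a shadow $(\pi,\psi)(P)\subseteq\Rbb^2$. Billera and Sturmfels showed that the coherent strings index the faces of a $(d-1)$-dimensional polytope, the monotone path polytope \cite{BS}. The poset of all nontrivial strings is usually much larger, although it has the homotopy type of a $(d-2)$-sphere \cite{BKS}. The pair $(P,\pi)$ is \emph{all-coherent} if every cellular string is coherent. The following is the case of a one-dimensional image in \cite[Question 1.1]{EJLM}.

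\begin{question}\label{ques}
Which pairs $(P,\pi)$ are all-coherent?
\end{question}

Edman, Jiradilok, Liu, and McConville proved that $(P,\pi)$ is all-coherent exactly when the order complex of its nontrivial strings is a sphere \cite[Corollary 2.2]{EJLM}. The size of this complex can be exponential in the number of faces of $P$. For zonotopes they went further: it is enough that all monotone paths be coherent, and the all-coherent zonotopes form an explicit list \cite[Theorem 1.2]{EJLM}. They also conjectured a characterization of these zonotopes by distances between monotone paths \cite[Remark 3.3]{EJLM}.

In this paper we answer Question~\ref{ques} for all polytopes. A \emph{stack} is a nonempty sequence $S=(F_1,\ldots,F_l)$ of consecutive faces of a cellular string. It is \emph{coherent} if it is part of a coherent string, and its \emph{weight} is
$$w(S)=\sum_{i=1}^l(\dim F_i-1).$$
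We say that $S$ \emph{refines} a stack $(G_1,\ldots,G_m)$ if $S$ can be cut into $m$ nonempty consecutive blocks so that the faces of the $j$th block lie in $G_j$. The coarser stack may start lower and end higher than $S$. Finally, a face $F$ \emph{floats} in a face $G$ if $F$ is a facet of $G$ containing neither the top nor the bottom of $G$.

\begin{theorem}\label{thm_main}
For a polytope $P$ of dimension $d\geq 2$ with a generic linear functional $\pi$, the following conditions are equivalent.
\begin{enumerate}
\item\label{m1} All cellular strings of $(P,\pi)$ are coherent.
\item\label{m2} Every cellular string of weight at most $d-3$ is coherent.
\item\label{m3} Every stack with at most three faces and weight at most $d-3$ is coherent.
\item\label{m4} For every face $G$ of $P$, including $P$, each stack of at most three proper faces of $G$ refines a stack in $G$ of weight $\dim G-2$, and it refines exactly two such stacks if its own weight is $\dim G-3$.
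\end{enumerate}
If $P$ is simple, they are also equivalent to the following.
\begin{enumerate}\setcounter{enumi}{4}
\item\label{m5} No face of $P$ floats in two different faces.
\end{enumerate}
If $P$ is a zonotope, they are also equivalent to the following.
\begin{enumerate}\setcounter{enumi}{5}
\item\label{m6} In the graph of monotone paths, the distance between any two paths is the number of rank two flats that they order differently.
\end{enumerate}
\end{theorem}

The main step is Theorem~\ref{thm_local}, which passes from stacks of three faces to stacks of any length. It gives the equivalence of (\ref{m1})--(\ref{m3}) in Corollary~\ref{cor_local}. Conditions (\ref{m4}), (\ref{m5}), and (\ref{m6}) are treated in Sections~\ref{sub_general}, \ref{sub_simple}, and \ref{sub_zono}. Condition (\ref{m4}) takes the place of the list in \cite{EJLM}. It involves only the face lattice and the orientation of the edges, and it can be tested in time polynomial in the number of faces. The implication (\ref{m6})$\Ra$(\ref{m1}) is the conjecture mentioned above.

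Both constants in (\ref{m3}) are optimal, and genericity cannot be dropped.

\begin{theorem}\label{thm_sharp}
None of the following pairs $(P,\pi)$ is all-coherent, and each of them exists.
\begin{enumerate}
\item[(a)] For every $d\geq 3$, a $d$-polytope with a generic functional whose cellular strings of weight at most $d-4$ are all coherent.
\item[(b)] For every $d\geq 3$, a $d$-polytope with a generic functional whose stacks of at most two faces are all coherent.
\item[(c)] For every $n\geq 2$, a $3$-polytope with a nongeneric functional whose stacks of at most $n$ faces are all coherent.
\end{enumerate}
\end{theorem}

These are constructed in Section~\ref{sub_bipyramid} and Examples~\ref{ex_perm} and~\ref{ex_nongeneric}. Monotone paths are the strings of weight zero. Hence the equivalence in \cite{EJLM} between all-coherence and coherence of all monotone paths extends to all polytopes of dimension $d$ if and only if $d\leq 3$.

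Several families of all-coherent pairs beyond zonotopes were known. Black and Sanyal showed that every polymatroid polytope is all-coherent for the coordinate sum, which is not generic in general \cite{BlSa}. Micha\l ek, Monin, and Wang gave a sufficient condition in terms of Bia\l ynicki-Birula stratifications \cite{MMW}; it excludes $2$-faces with five or more sides, so it is not necessary. The weight appears in \cite[Proposition 4.5]{EJLM} and, as the excess of a chain of faces, in work of Arkhipov and Poliakova \cite{AP}. Projections with an image of higher dimension, which we do not treat here, were studied for cubes in \cite{ER} and for cyclic polytopes in \cite{ADRS}. For point configurations, Santos proved that all subdivisions are regular if all triangulations are \cite{Santos}, in contrast with Theorem~\ref{thm_sharp}(a). Wagner and Welzl gave combinatorial criteria for planar point sets in general position \cite{WW}.

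\section{Stacks of faces}\label{sec_stacks}

In this section, we attach a cone to each stack and collect the properties of these cones. We then show that stacks of large weight need not be tested, and that the resulting bound is sharp.

\subsection{Cones}

Let $P\subseteq\Rbb^d$ be full-dimensional, let $\pi$ be generic, and put $W=\ker\pi$. We write $P^\phi$ for the face on which $\phi$ is minimized, and $F\vee G$ for the smallest face containing $F$ and $G$. A vertex is \emph{inner} if it is neither the top nor the bottom of $P$. A \emph{junction} of a stack is a vertex shared by two consecutive faces. Any sequence of faces of positive dimension in which the top of each is the bottom of the next is a stack, since it can be completed to a cellular string by adding edges. If $S$ refines $S'$, we write $S\leq S'$ and call $S'$ a \emph{coarsening} of $S$. Every junction of $S'$ is then a junction of $S$. The \emph{trivial} stack $(P)$ coarsens all others.

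For $\psi\in W^*$, choose an extension $\wtil\psi$ to $\Rbb^d$. The coherent string $\Delta^\psi$ consists of the faces $P^{\wtil\psi-\lambda\pi}$, $\lambda\in\Rbb$, that have positive dimension. These faces meet each fiber of $\pi$ exactly where $\psi$ is minimized on the fiber. For a face $F$ of positive dimension, let $L_F\subseteq W$ be the intersection of $W$ with the linear space parallel to $F$, so that $\dim L_F=w(F)$. Put
\begin{align*}
C_F&=\{\psi\in W^*:\ F\text{ is a face of }\Delta^\psi\},\\
N_F&=\{\psi\in W^*:\ F\text{ is contained in a face of }\Delta^\psi\}.
\end{align*}
Since $\pi$ is not constant on $F$, restriction to $W$ maps the normal cone of $F$ isomorphically onto $N_F$. Thus $N_F$ is a pointed cone with span $L_F^\perp$ and relative interior $C_F$, and its faces are the cones $N_G$ with $G\supseteq F$. In particular, $N_P=\{0\}$. For an inner vertex $v$, let $D_v$ be the set of $\psi$ for which $v$ is a junction of $\Delta^\psi$. This is the image of the open normal cone at $v$, so it is an open convex cone, and $0\notin D_v$.

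For a stack $S=(F_1,\ldots,F_l)$, put
$$C_S=\bigcap_i C_{F_i},\qquad N_S=\bigcap_i N_{F_i},\qquad L_S=\sum_i L_{F_i}.$$
The stack is coherent exactly when $C_S\neq\emptyset$. In that case $C_S$ is the relative interior of $N_S$ and is open in $L_S^\perp$, so $\dim N_S\geq d-1-w(S)$. We call $S$ \emph{transverse} if it is coherent and equality holds, that is, if it is coherent and the sum $L_S$ is direct. A nontrivial transverse stack has weight at most $d-2$. If a stack lies in a face $G$ and is coherent or transverse in $P$, then it has the same property in $G$, by restricting $\psi$.

For $\psi\in N_S$, the faces of $\Delta^\psi$ that contain a face of $S$ are consecutive. They form a coarsening $S^\psi$ of $S$, which is trivial only for $\psi=0$. The relatively open faces of an intersection of cones are the nonempty intersections of their relatively open faces. This gives the following fact, which we use throughout.

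\begin{lemma}\label{lem_faces}
The map $S'\mapsto N_{S'}$ is an order-reversing bijection from the coherent coarsenings of $S$ to the faces of $N_S$. A point $\psi\in N_S$ lies in the relative interior of $N_{S'}$ for $S'=S^\psi$.
\end{lemma}

\subsection{Refinement and coarsening}

\begin{lemma}\label{lem_refine}
Suppose that for each proper face $G$ of $P$, all stacks in $G$ are transverse in $G$. Let $S<S'$ with $S'$ nontrivial. Then $w(S)<w(S')$, and if $S'$ is transverse, so is $S$.
\end{lemma}

\begin{proof}
Write $S'=(G_1,\ldots,G_m)$, and let $S_j$ be the block of $S$ in $G_j$. Either $S_j=(G_j)$ or $w(S_j)\leq\dim G_j-2<w(G_j)$. This proves the first statement.

Now let $S'$ be transverse. Choose $\psi\in C_{S'}$, and choose $\phi_j\in L_{G_j}^*$ showing that $S_j$ is coherent in $G_j$. The spaces $L_{G_j}$ are independent, so some $\phi\in W^*$ restricts to every $\phi_j$. Then $\psi+\eps\phi\in C_S$ for small $\eps>0$. The sum $L_S$ is direct because the sums $L_{S_j}\subseteq L_{G_j}$ and $L_{S'}$ are.
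\end{proof}

\begin{lemma}\label{lem_ray}
Let $S$ be a coherent stack with a junction $v$ that is not a junction of any proper coarsening of $S$. Then $N_S$ is a ray. If $S$ is transverse, then $w(S)=d-2$.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be the faces of $S$ that meet at $v$. By Lemma~\ref{lem_faces}, every proper face of $N_S$ lies in $N_S\cap N_{A\vee B}$, which is itself a proper face. A pointed cone with only one facet is a ray.
\end{proof}

Call a stack \emph{small} if it has at most three faces.

\begin{lemma}\label{lem_transverse}
If all small stacks are coherent, then all small stacks are transverse.
\end{lemma}

\begin{proof}
We use induction on the weight of a small stack $S$. If at most one face of $S$ has positive weight, then the sum $L_S$ is direct. Otherwise the first or last face of $S$ has dimension at least $2$. Replace it by one of its facets through the adjacent junction. We get a small stack $S_1<S$ of weight $w(S)-1$, and $N_S$ is a proper face of $N_{S_1}$. Hence $\dim N_S\leq\dim N_{S_1}-1=d-1-w(S)$.
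\end{proof}

\subsection{Stacks of large weight}

\begin{proposition}\label{prop_weight}
If all small stacks of weight at most $d-3$ are coherent, then all small stacks are coherent.
\end{proposition}

\begin{proof}
Let $S$ be an incoherent small stack with the fewest faces, and of least weight subject to this. Then $w(S)\geq d-2$, and $S$ has the form $(A,B)$ or $(A,F,B)$. In the first case let $U=D_v$, where $v$ is the junction. In the second case let $U=C_F$. In both cases $U$ is a convex cone, $0\notin U$, and $C_S=C_A\cap U\cap C_B$. The span $V$ of $U$ has dimension $d-1-w(S)+w(A)+w(B)$. Let $\theta:V\to L_A^*\oplus L_B^*$ be the restriction map.

We claim that the image of $\theta$ contains $0\oplus L_B^*$ and that its kernel meets $C_A\cap U$. If $B$ is an edge, then $L_B=0$, and this follows from the coherence of $S$ with $B$ removed. Otherwise let $R$ be a fiber of $B$ just above its bottom vertex. Its facets correspond to the facets $B'$ of $B$ through that vertex. By minimality, replacing $B$ by $B'$ gives a coherent stack. A point of its cone $C_A\cap U\cap C_{B'}$ vanishes on $L_A$ and restricts on $L_B$ to an inner normal of the corresponding facet of $R$. The facet normals of $R$ span $L_B^*$ and satisfy a linear relation with positive coefficients. The claim follows.

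The same holds with $A$ and $B$ exchanged. So $\theta$ is onto, and its kernel contains points $\nu\in C_A\cap U$ and $\nu'\in C_B\cap U$. The kernel has dimension $d-1-w(S)\leq 1$. As $U$ is convex and $0\notin U$, the point $\nu'$ is a positive multiple of $\nu$. Hence $\nu\in C_S$, a contradiction.
\end{proof}

\subsection{A family of bipyramids}\label{sub_bipyramid}

We now prove Theorem~\ref{thm_sharp}(a). Fix $d\geq 3$ and numbers $0<t_3<t_4<\cdots<t_{d+1}$. Put $s=t_4+\cdots+t_{d+1}$ and
$$t_0=-s,\qquad t_1=-s/2-\delta,\qquad t_2=-s/2+\delta$$
for a small $\delta>0$. Let $\lambda_j=-1$ for $j\neq 0,3$, and define $\lambda_0,\lambda_3>0$ by $\lambda_0+\lambda_3=d$ and $\lambda_0t_0+\lambda_3t_3=0$. Then $\sum\lambda_j=\sum\lambda_jt_j=0$.

Choose points $v_0,\ldots,v_{d+1}\in\Rbb^d$ whose only affine dependence, up to scaling, is $\lambda$. Their convex hull $P$ is a bipyramid over a simplex, with apexes $v_0$ and $v_3$. A vector $h\in\Rbb^{d+2}$ lists the values of an affine function at these points exactly when $\sum\lambda_jh_j=0$. After a translation, we may therefore take $\pi$ with $\pi(v_j)=t_j$. For $1\leq i\leq d$ put
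$$\mu_i=\sum_{j>i}\lambda_j(t_j-t_i)=\sum_{j<i}\lambda_j(t_i-t_j).$$
The first expression shows that $\mu_i<0$ for $i\geq 3$. The second shows that $\mu_1>0$, and that $\mu_2=\lambda_0(t_2-t_0)-2\delta>0$ for small $\delta$.

Let $S$ be a nontrivial cellular string. Call a vertex \emph{absent} if it lies in no face of $S$. The faces of $S$ are simplices, so $w(S)$ counts the vertices among $v_1,\ldots,v_d$ that are neither junctions nor absent. The string is coherent exactly when some affine function has values
$$h_j=b_j+\sum_{v_i\text{ a junction}}c_i\max(t_j-t_i,0),$$
where all $c_i>0$, and $b_j>0$ if $v_j$ is absent while $b_j=0$ otherwise. The condition $\sum\lambda_jh_j=0$ reads $\sum c_i\mu_i+\sum b_j\lambda_j=0$. So $S$ is coherent exactly when both signs occur among the $\mu_i$ of its junctions and the $\lambda_j$ of its absent vertices.

A positive sign always occurs. Otherwise neither $v_1$ nor $v_2$ is a junction and $v_3$ is not absent, so the first face of $S$ contains both apexes. If $w(S)\leq d-4$, then one of the $d-3$ vertices $v_4,\ldots,v_d$ is a junction or is absent, and a negative sign occurs too. Hence all strings of weight at most $d-4$ are coherent. On the other hand, only positive signs occur for the string
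$$\bigl([v_0,v_1],\ [v_1,v_2],\ \conv(v_2,v_4,\ldots,v_{d+1})\bigr),$$
so this string is incoherent.

\section{Local coherence}\label{sec_local}

The main result of this section is the following.

\begin{theorem}\label{thm_local}
If all small stacks are coherent, then every stack is transverse. In particular, $(P,\pi)$ is all-coherent.
\end{theorem}

We compare a minimal counterexample with a shorter stack, obtained by replacing its last two faces by a single face. Coherence is carried from one to the other by a degree argument, similar in spirit to the use of covering relations in dynamics \cite{ZG}.

\subsection{A degree lemma}

\begin{lemma}\label{lem_degree}
Let $X$ and $Z$ be $n$-dimensional polytopes in a vector space, and let $Y=\conv(X\cup Z)$. Let $g$ be a linear form that is nonnegative on $Y$ and vanishes identically on neither $X$ nor $Z$. Suppose that $X_\alpha\mapsto Z_\alpha$ is a dimension-preserving isomorphism between the posets of those faces of $X$ and of $Z$ on which $g$ is not identically zero. Let $\rho$ be a linear map to an $n$-dimensional space such that
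\begin{enumerate}
\item[(i)] $\rho$ has exactly one zero on $X$, and it lies in the relative interior of $X$;
\item[(ii)] $g$ is positive at every zero of $\rho$ on $Y$;
\item[(iii)] $\rho$ has no zero on $\conv(X_\alpha\cup Z_\alpha)$ when $X_\alpha\neq X$.
\end{enumerate}
Then $\rho$ has a zero on $Z$.
\end{lemma}

\begin{proof}
We may assume $n\geq 1$. The set $X_\alpha\cap\{g=0\}$ is a face of $X_\alpha$ or is empty. By Euler's relation, the sum of $(-1)^{\dim X_\beta}$ over all $X_\beta\subseteq X_\alpha$ equals $0$ in the first case and $1$ in the second. The same holds for $Z_\alpha$. Hence $X_\alpha$ meets $\{g=0\}$ if and only if $Z_\alpha$ does.

Choose $\eps>0$ smaller than every nonzero value of $g$ at a vertex of $X$ or $Z$, and smaller than the minimum of $g$ on the compact set $Y\cap\ker\rho$. Put $X'=X\cap\{g\geq\eps\}$ and $Z'=Z\cap\{g\geq\eps\}$. The nonempty faces of $X'$ are the sets $X_\alpha\cap\{g\geq\eps\}$, together with the sets $X_\alpha\cap\{g=\eps\}$ for those $X_\alpha$ that meet $\{g=0\}$. The faces of $Z'$ have the same description. So $X'$ and $Z'$ are combinatorially equivalent, and there is a homeomorphism $f:X'\to Z'$ taking each face to the corresponding face.

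For $p\in\partial X'$, the segment $[p,f(p)]$ lies in $Y\cap\{g=\eps\}$ or in one of the sets in (iii). Thus $\rho$ has no zero on it, and $\rho$ and $\rho\circ f$ are homotopic as maps $\partial X'\to\Rbb^n\setminus\{0\}$. By (i), $\rho$ maps $X'$ isomorphically onto a polytope with $0$ in its interior. So these maps are not null-homotopic, and $\rho\circ f$ has a zero on $X'$.
\end{proof}

\subsection{Three faces suffice}

\begin{proof}[Proof of Theorem~\ref{thm_local}]
We use induction on $d$, the case $d=1$ being trivial. The hypothesis passes to faces, so Lemma~\ref{lem_refine} applies. Small stacks are transverse by Lemma~\ref{lem_transverse}.

Suppose that some stack is not transverse. Choose one, $S$, with the fewest faces, and maximal under refinement subject to this. All proper coarsenings of $S$ are transverse. By Lemma~\ref{lem_refine}, the only proper coarsening of $S$ is therefore $(P)$. Since $S$ has at least four faces, we can write
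$$S=(H,F,B),\qquad H=(H',A_0),$$
where $A_0,F,B$ are faces and $H'$ is a stack. Let $v$ and $y$ be the bottom and top of $F$. As $S$ has no nontrivial proper coarsening,
\begin{enumerate}
\item[(a)] $H$ has no proper coarsening with top $v$;
\item[(b)] $(H,F)$ has no proper coarsening with top $y$;
\item[(c)] $(F,B)$ has no proper coarsening with bottom $v$.
\end{enumerate}

\begin{claim}\label{claim_B0}
There is a face $B_0$ with $F\subseteq B_0\subseteq F\vee B$ that is maximal among the faces of $P$ with bottom $v$ and satisfies $w(B_0)=w(F)+w(B)$.
\end{claim}

\begin{proof}
Put $E=F\vee B$. By (c), $v$ is an inner vertex of $E$. Let $A_1$ be maximal among the faces of $E$ with top $v$, and let $B_0\supseteq F$ be maximal among the faces of $E$ with bottom $v$. The stacks $(A_1,B_0)$ and $(A_1,F,B)$ are transverse in $E$. Lemma~\ref{lem_ray}, applied to the first of them in $E$, gives
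$$w(A_1)+w(B_0)=\dim E-2\geq w(A_1)+w(F)+w(B).$$
Next let $A_2$ be maximal among the faces of $P$ with top $v$. By (c), Lemma~\ref{lem_ray} applies to $(A_2,F,B)$ in $P$. For every face $B'$ with bottom $v$, we get
$$w(A_2)+w(F)+w(B)=d-2\geq w(A_2)+w(B').$$
Thus $w(B')\leq w(F)+w(B)\leq w(B_0)$ for all such $B'$, which proves the claim.
\end{proof}

The stack $(H,B_0)$ has fewer faces than $S$, so it is transverse. By (a), Claim~\ref{claim_B0}, and Lemma~\ref{lem_ray}, the cone $N_{(H,B_0)}$ is a ray and
\begin{equation}\label{eq_weight}
w(S)=w(H)+w(B_0)=d-2.
\end{equation}
It now suffices to find a nonzero $\psi\in N_S$. Indeed, $S^\psi$ is then nontrivial, so $S^\psi=S$ and $S$ is coherent. The cone $N_S$ is a ray by Lemma~\ref{lem_ray}, and so $S$ is transverse by (\ref{eq_weight}), a contradiction.

Let $\rho:W^*\to L_{H'}^*$ be the restriction map.

\begin{claim}\label{claim_kernel}
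We have $N_H=N_{A_0}\cap\ker\rho$.
\end{claim}

\begin{proof}
By (a), $C_H=N_H\cap C_{A_0}$. Hence $C_H$ is closed in the convex set $C_{A_0}\cap\ker\rho$. It is nonempty, and it is open in that set because it is open in $L_H^\perp=L_{A_0}^\perp\cap\ker\rho$. So $C_H=C_{A_0}\cap\ker\rho$, and we take closures.
\end{proof}

Fix an affine hyperplane $\Lambda\not\ni 0$ that meets every ray of the pointed cone $N_F$. For each face $A\supseteq A_0$ with top $v$, put
$$X_A=N_{(A,B_0)}\cap\Lambda,\qquad Z_A=N_{(A,F,B)}\cap\Lambda.$$
Small stacks are transverse, so Claim~\ref{claim_B0} shows that $X_A$ and $Z_A$ are polytopes of the same dimension $d-2-w(A)-w(B_0)$. Put $X=X_{A_0}$ and $Z=Z_{A_0}$. By (\ref{eq_weight}), their dimension is $w(H')=\dim L_{H'}^*$. Their convex hull $Y$ lies in $N_{A_0}\cap N_F$.

Let $g$ be a linear form that is nonnegative on $N_F$ and vanishes there exactly on the face $N_{A_0\vee F}$. For $\psi\in Y$, we have $g(\psi)>0$ if and only if $v$ is a junction of $\Delta^\psi$. By the maximality of $B_0$, the coarsenings of $(A_0,B_0)$ with a junction at $v$ are the stacks $(A,B_0)$. By (c), those of $(A_0,F,B)$ are the stacks $(A,F,B)$. So the $X_A$ and the $Z_A$ are exactly the faces of $X$ and of $Z$ on which $g$ is not identically zero. We check the three conditions of Lemma~\ref{lem_degree}.

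(i) By Claim~\ref{claim_kernel}, the zeros of $\rho$ on $X$ form the set $N_{(H,B_0)}\cap\Lambda$. This is a single point. It lies in $C_{(A_0,B_0)}$, hence in the relative interior of $X$.

(ii) Suppose that $r\in Y$ has $\rho(r)=0$ and $g(r)=0$. Then $r\in N_{(H,F)}$ by Claim~\ref{claim_kernel}, and $r\notin X$ by (i). Write $r=(1-t)p+tq$ with $p\in X$, $q\in Z\setminus X$, and $0<t\leq 1$. Let $G_r$ and $G_q$ be the faces of $\Delta^r$ and $\Delta^q$ that contain $F$. The face $N_{G_r}$ of $N_F$ contains $r$, so it contains $q$. Together with $g(r)=0$, this gives
$$A_0\vee F\subseteq G_r\subseteq G_q.$$
If $B\subseteq G_q$, then $B_0\subseteq F\vee B\subseteq G_q$, so $q\in X$, which is false. As $q\in N_B$, the face $B$ must lie in the next face of $\Delta^q$. Thus $G_q$ has top $y$, and so does $G_r$. Since $G_r\neq F$, the stack $(H,F)^r$ is a proper coarsening of $(H,F)$ with top $y$. This contradicts (b).

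(iii) Let $r\in\conv(X_A\cup Z_A)\subseteq N_A$ be a zero of $\rho$. Then $r\in N_H$, and $g(r)>0$ by (ii). So $H^r$ is a coarsening of $H$ with top $v$ whose last face contains $A$. By (a), $A=A_0$.

Lemma~\ref{lem_degree} now gives a zero of $\rho$ on $Z$. By Claim~\ref{claim_kernel}, it is a nonzero point of $N_H\cap N_F\cap N_B=N_S$, as required.
\end{proof}

\begin{corollary}\label{cor_local}
Conditions (\ref{m1}), (\ref{m2}), and (\ref{m3}) of Theorem~\ref{thm_main} are equivalent. When they hold, every stack is transverse in each face that contains it.
\end{corollary}

\begin{proof}
Clearly (\ref{m1}) implies (\ref{m2}). Completing a stack by edges does not change its weight, so (\ref{m2}) implies (\ref{m3}). The rest follows from Proposition~\ref{prop_weight} and Theorem~\ref{thm_local}.
\end{proof}

For a nongeneric functional, strings and stacks are made of faces on which $\pi$ is not constant, and the top face of each must be the bottom face of the next. The following example proves Theorem~\ref{thm_sharp}(c).

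\begin{example}\label{ex_nongeneric}
Let $T\subseteq\Rbb^2$ be a triangle with $0$ in its interior, and let $I=[a,b]\subseteq T$ be a segment parallel to no side of $T$. Put $c_j=j(n+1-j)$. Let $P\subseteq\Rbb^3$ be the convex hull of $I\times\{0,n+1\}$ and the triangles $c_jT\times\{j\}$ for $1\leq j\leq n$, and let $\pi$ be the last coordinate. For each $\psi\neq 0$, the minima of $\psi$ on the successive layers form a strictly convex sequence. So every proper face on which $\pi$ is not constant joins two consecutive layers.

A nontrivial stack with at most $n$ faces misses one of the two copies of $I$, say the upper one. A functional that selects its first face selects a face of $T$, and this determines all the later faces. So the stack is coherent.

Now let $u$ be a vertex of $T$ whose open normal cone contains a normal vector of $I$. Then
$$(a,0),\ (c_1u,1),\ \ldots,\ (c_nu,n),\ (b,n+1)$$
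is a monotone path. It is incoherent, since no functional has both $a$ and $b$ as its unique minimum on $I$.
\end{example}

\section{Characterization}\label{sec_char}

In this section, we prove the combinatorial criteria (\ref{m4})--(\ref{m6}) of Theorem~\ref{thm_main}.

\subsection{General polytopes}\label{sub_general}

For an inner vertex $v$, the faces of positive dimension with top $v$ correspond to the faces of the vertex figure on which $\pi<\pi(v)$. They form a polytopal complex $K^-(v)$, in which $A$ gives a cell of dimension $w(A)$. This complex is contractible. Indeed, the convex part of the vertex figure where $\pi\leq\pi(v)$ collapses onto it: in order of decreasing dimension, remove each face that was cut together with its section by $\{\pi=\pi(v)\}$. The faces with bottom $v$ likewise form a contractible complex $K^+(v)$.

\begin{theorem}\label{thm_comb}
The pair $(P,\pi)$ is all-coherent if and only if it satisfies Theorem~\ref{thm_main}(\ref{m4}).
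\end{theorem}

\begin{proof}
Let $(P,\pi)$ be all-coherent, and let $S$ be a stack of proper faces of $G$. All stacks are transverse in $G$ by Corollary~\ref{cor_local}. Computed in $G$, the cone $N_S$ is pointed of dimension $\dim G-1-w(S)\geq 1$, and its rays correspond to the coarsenings of $S$ of weight $\dim G-2$. It has at least one ray, and exactly two if its dimension is $2$.

Conversely, assume (\ref{m4}). This condition passes to faces. By induction on $d$ and Corollary~\ref{cor_local}, we may use Lemma~\ref{lem_refine}. Hence every nontrivial small stack has weight at most $d-2$. Call a small stack \emph{full} if its weight is $d-2$. The only proper coarsening of a full stack is $(P)$. So if a full stack is coherent, then its cone is a ray and it is transverse. By (\ref{m4}), Lemma~\ref{lem_refine}, and Theorem~\ref{thm_local}, it suffices to show that all full stacks are coherent. We use induction on the number of faces, a single face being always coherent.

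Fix a full stack $(A_0,B_0)$ or $(A_0,F,B_0)$. Let $v$ be the top of $A_0$ and $y$ the bottom of $B_0$. Put $K=K^-(v)\times K^+(y)$, and identify its cell $(A,B)$ with the stack $(A,B)$ or $(A,F,B)$, respectively. The complex $K$ is contractible of dimension $n=w(A_0)+w(B_0)$, and its $n$-cells are full. A coarsening of a cell with the same number of faces is again a cell. For three faces, this is because no face with bottom $v$ and top $y$ properly contains $F$, as $(A_0,F,B_0)$ is full.

If $n=0$, then $K$ has just one cell. It is coherent, as any $\psi$ in $D_v$ or $C_F$, respectively, shows. Let $n\geq 1$, and let $R$ be an $(n-1)$-cell. By (\ref{m4}), $R$ has exactly two full coarsenings. If one of them is coherent, then $R$ is transverse by Lemma~\ref{lem_refine}, and $N_R$ has dimension $2$. Its two rays correspond to coherent coarsenings of weight at least $d-2$, so both full coarsenings of $R$ are coherent. If neither is coherent, then by induction both have as many faces as $R$, so both are $n$-cells of $K$.

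Thus every $(n-1)$-cell lies in either zero or two incoherent $n$-cells. The incoherent $n$-cells therefore form a cycle modulo $2$. A contractible $n$-dimensional complex with $n\geq 1$ has no nonzero $n$-cycle, so all $n$-cells are coherent.
\end{proof}

If $P$ has $f$ faces, then it has $O(f^3)$ small stacks, and their coarsenings are small as well. So (\ref{m4}) can be checked in time polynomial in $f$.

\subsection{Simple polytopes}\label{sub_simple}

\begin{proposition}\label{prop_simple}
Let $P$ be simple. Then every stack of two faces is coherent, and $(P,\pi)$ is all-coherent if and only if no face floats in two different faces.
\end{proposition}

\begin{proof}
Scale the edge vectors leaving an inner vertex $v$ so that $\pi=\pm 1$ on them. They form a basis. If $v$ is a junction of $\Delta^\psi$, then the two adjacent faces are spanned by the downward edges and by the upward edges on which $\wtil\psi$ is smallest. Given a stack $(A,B)$ with junction $v$, let $\wtil\psi$ be $1$ on the edges of $A$ and $B$ and $2$ on the others. This shows that $(A,B)$ is coherent.

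A face that floats has positive dimension, and its bottom and top are inner vertices. Let $F$ be any face of positive dimension whose bottom $v$ and top $y$ are inner. Let $G_1,\ldots,G_c$ be the faces having $F$ as a facet. Let $J^-$ be the set of $j$ such that the edge of $G_j$ that leaves $F$ at $v$ goes down. Let $J^+$ be the set of $j$ such that the edge of $G_j$ that leaves $F$ at $y$ goes up. Then $F$ floats in $G_j$ exactly when $j\in J^-\cap J^+$. The stacks $(A,F,B)$ correspond to the pairs of nonempty subsets of $J^-$ and $J^+$.

Extend each $\psi\in C_F$ so that it is constant on $F$, and let $x_j$ be its value on a fixed vector pointing from $F$ into $G_j$. These coordinates identify $C_F$ with $\Rbb_{>0}^c$. For certain positive constants $\alpha_j$ and $\beta_j$, the face of $\Delta^\psi$ before $F$ corresponds to the set of $j\in J^-$ minimizing $\alpha_jx_j$, and the face after $F$ to the set of $j\in J^+$ minimizing $\beta_jx_j$.

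If $|J^-\cap J^+|\leq 1$, then every pair of subsets occurs: choose the coordinates in $J^-$ and in $J^+$ separately, and rescale one group so that the two agree on a common index, if there is one. If $i\neq j$ both lie in $J^-\cap J^+$, then the pairs $(\{i,j\},\{i\})$ and $(\{i,j\},\{j\})$ cannot both occur, since the first subset fixes the ratio $x_i/x_j$. Theorem~\ref{thm_local} completes the proof.
\end{proof}

\begin{example}\label{ex_perm}
Let $P$ be the permutahedron of dimension $d\geq 3$, oriented as the weak order on the symmetric group with simple transpositions $s_1,\ldots,s_d$. It is simple, so its stacks of two faces are coherent. The edge from $s_1s_3$ to $s_1s_3s_2$ floats in both of the hexagons $s_3\langle s_1,s_2\rangle$ and $s_1\langle s_2,s_3\rangle$. Hence $P$ is not all-coherent, which proves Theorem~\ref{thm_sharp}(b).
\end{example}

\subsection{Zonotopes}\label{sub_zono}

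Let $P$ be a zonotope with pairwise nonparallel generators $u_1,\ldots,u_n$, oriented so that $\pi(u_i)>0$. We recall the description of its strings from \cite[Section 3.2]{EJLM}. An ordered set partition of $[n]$ is a cellular string exactly when, for each block, some linear functional vanishes on the generators of that block, is positive on those of earlier blocks, and is negative on those of later blocks. The monotone paths, also called galleries, are the strings that are linear orders. The string $\Delta^\psi$ sorts the generators by $\wtil\psi(u_i)/\pi(u_i)$.

A \emph{rank two flat} is a maximal set of generators spanning a plane. A monotone path orders each such flat in one of two opposite ways. Let $L_2(\tau,\tau')$ be the set of flats that $\tau$ and $\tau'$ order differently. In the \emph{graph of monotone paths}, $\tau$ and $\tau'$ are adjacent if $|L_2(\tau,\tau')|=1$. Their distance is always at least $|L_2(\tau,\tau')|$ \cite{RR}, and Theorem~\ref{thm_main}(\ref{m6}) asks for equality.

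As in the work of Padrol and Philippe \cite{PP}, we encode an ordered set partition as a sign vector on the pairs $a<b$. The sign is $+$, $0$, or $-$ according as the block of $a$ precedes, equals, or follows the block of $b$. The composition $\sigma\circ\tau$ agrees with $\sigma$ where $\sigma$ is nonzero and with $\tau$ elsewhere. For a set $\Tcal$ of sign vectors without zeros, put $\Tcal_\sigma=\{\tau\in\Tcal:\ \sigma\circ\tau=\tau\}$. Call $\sigma$ \emph{symmetric} if $\Tcal_\sigma$ is nonempty and is closed under the involution $\tau\mapsto\sigma\circ(-\tau)$. We use the tope axioms of da Silva; see also \cite{KM}.

\begin{theorem}[\cite{dS}]\label{thm_dS}
Let $\Tcal$ be a nonempty set of sign vectors without zeros such that $\Tcal=-\Tcal$. If $\sigma\circ\Tcal\subseteq\Tcal$ for every symmetric $\sigma$, then $\Tcal$ is the set of topes of an oriented matroid.
\end{theorem}

The covectors of this oriented matroid are the $\sigma$ with $\sigma\circ\Tcal\subseteq\Tcal$, and the order complex of its nonzero covectors is a sphere \cite[Sections 4.2 and 4.3]{BLSWZ}. From now on, $\Tcal$ is the set of monotone paths of $P$. It is closed under negation, which reverses a path.

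\begin{lemma}\label{lem_symmetric}
If Theorem~\ref{thm_main}(\ref{m6}) holds, then every symmetric sign vector $\sigma$ is a cellular string.
\end{lemma}

\begin{proof}
Fix $\tau\in\Tcal_\sigma$ and put $\tau'=\sigma\circ(-\tau)$. Then $\sigma$ records the relations common to the linear orders $\tau$ and $\tau'$, so it is a partial order $\prec$. By (\ref{m6}), a shortest walk from $\tau$ to $\tau'$ reverses only flats in $L_2(\tau,\tau')$. Hence it stays in $\Tcal_\sigma$.

Suppose that $a\prec c$ and that $b$ is incomparable to both. No member of $\Tcal_\sigma$ places $b$ between $a$ and $c$, since its image under the involution would contain a cycle. So $b$ precedes both in one of $\tau,\tau'$ and follows both in the other, and a single step of the walk reverses the pairs $ab$ and $bc$. Then $a,b,c$ lie in one flat, and that step also reverses $ac$, a contradiction. Thus incomparability is transitive, and $\sigma$ is an ordered set partition.

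Let $I$ be a block of $\sigma$. Let $\Omega$ be the open convex cone of functionals that are positive on the earlier blocks and negative on the later ones. Call $I^+\subseteq I$ \emph{feasible} if some functional in $\Omega$ is positive on $I^+$ and negative on $I\setminus I^+$. The path $\tau$ shows that $\emptyset$ and $I$ are feasible. Let $I^+$ be feasible, and follow generic segments in $\Omega$ from a functional for $\emptyset$ to one for $I^+$, and then to one for $I$. Each element of $I$ changes sign once. Reordering the block $I$ of $\tau$ accordingly, we get a member of $\Tcal_\sigma$ in which $I^+$ is an initial segment of $I$. Its image under the involution shows that $I\setminus I^+$ is feasible.

It remains to find a functional in $\Omega$ that vanishes on $I$. If there is none, let $I_0\subseteq I$ be minimal such that no functional in $\Omega$ vanishes on $I_0$. The generators in $I_0$ are linearly independent. By separation, there is a vector $u=\sum_{j\in I_0}\alpha_ju_j$ on which every functional in $\Omega$ is positive. Fix $i\in I_0$, and choose $\phi\in\Omega$ vanishing on $I_0\setminus\{i\}$. Then $\alpha_i\phi(u_i)>0$. After a perturbation, $\phi$ is nonzero on all generators and $\alpha_j\phi(u_j)\geq 0$ for all $j\in I_0$. By the previous paragraph, some $\phi'\in\Omega$ has the opposite signs on $I$. But then $\phi'(u)\leq 0$, a contradiction.
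\end{proof}

\begin{theorem}\label{thm_zono}
A zonotope with a generic linear functional is all-coherent if and only if it satisfies Theorem~\ref{thm_main}(\ref{m6}).
\end{theorem}

\begin{proof}
Necessity is noted in \cite[Remark 3.3]{EJLM}. To see it, join functionals selecting $\tau$ and $\tau'$ by a generic segment. Each wall that it crosses corresponds to a string of weight $1$, by Corollary~\ref{cor_local}. So the crossings reverse one flat at a time, and they reverse each flat at most once.

Now assume (\ref{m6}). If $\sigma$ is a cellular string, then $\sigma\circ\Tcal\subseteq\Tcal$, because a monotone path restricts to a monotone path on the zonotope generated by each block. By Lemma~\ref{lem_symmetric} and Theorem~\ref{thm_dS}, $\Tcal$ is the set of topes of an oriented matroid, and every cellular string is a covector. Conversely, every covector is symmetric, so it is a cellular string. The poset of nontrivial strings is therefore opposite to the poset of nonzero covectors, and its order complex is a sphere. By \cite[Corollary 2.2]{EJLM}, the pair $(P,\pi)$ is all-coherent. This completes the proof of Theorem~\ref{thm_main}.
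\end{proof}

\end{document}
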